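\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\RR{{\mathbb R}}
\def\eps{\varepsilon}

\begin{document}

\title{On Uniform Separation of Minimal Riesz Energy Points on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $N\ge2$ points that minimize the Riesz $s$-energy on the unit sphere $S^d$, where $s>0$ and $s\ge d-2$. We show that around each of them the open cap covering the fraction $1/(N-1)$ of the sphere is free of the other points. Thus minimal energy points meet the Gilbert--Varshamov bound for all $d$ and $N$, uniformly in $s$ and including the critical exponent $s=d$. This follows from a theorem on the minimum of the potential of arbitrary unit charges, in which both the constant and the range of $s$ are best possible. We also enlarge the empty cap by an explicit factor, and show that the separation approaches the best-packing distance as $s/d\to\infty$, uniformly in $N$ and $d$.
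\end{abstract}

\section{Introduction.}

For $s>0$, the Riesz $s$-energy of a set $\omega_N=\{x_1,\dots,x_N\}$ of $N\ge2$ distinct points of the unit sphere $S^d\subset\RR^{d+1}$, $d\ge1$, is
\[
E_s(\omega_N):=\sum_{i\ne j}|x_i-x_j|^{-s}.
\]
An $N$-point set with the smallest possible energy is a \emph{minimal $s$-energy configuration}. These configurations are said to be well-separated if
\begin{equation}\label{sep}
\min_{i\ne j}|x_i-x_j|\ge A_{d,s}N^{-1/d}
\end{equation}
with a constant $A_{d,s}>0$ that does not depend on $N$.

Dahlberg \cite{dahlberg} established (\ref{sep}) for $s=d-1$, and Kuijlaars and Saff \cite{ks} for $s>d$. Kuijlaars, Saff, and Sun \cite{kss} proved it for $d-1\le s<d$, with $A_{2,1}=0.8709$. Damelin and Maymeskul \cite{dm} treated $s=d-2$. For $d-2<s<d$, Dragnev and Saff \cite{ds} obtained the constant
\begin{equation}\label{DS}
A_{d,s}=\left(\frac{2\sqrt\pi\,\Gamma(d-\frac s2)}{\Gamma(\frac{d+1}2)\Gamma(\frac{d-s}2)}\right)^{1/d}.
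\end{equation}
At the endpoint $s=d-2$, Dragnev \cite{drag} (logarithmic energy, $d=2$) and Brauchart, Dragnev, and Saff \cite{bds} ($d\ge3$) showed that
\begin{equation}\label{kappa}
\min_{i\ne j}|x_i-x_j|\ge\kappa_d(N-1)^{-1/d},\qquad
\kappa_d:=\left(\frac{d\sqrt\pi\,\Gamma(\frac d2)}{\Gamma(\frac{d+1}2)}\right)^{1/d}.
\end{equation}
Extensions to other sets and to greedy sequences are given in \cite{hrsv} and \cite{bkms}. The known explicit constants degenerate at $s=d$. The one in (\ref{DS}) decreases from $\kappa_d$ to $0$ as $s$ runs from $d-2$ to $d$, and the one found in \cite{bds} for $s>d$ carries a factor $(s-d)^{1/s}$. For $s=d$ the published bound has order $(N\log N)^{-1/d}$; see \cite{hs}.

Let $\delta(\omega_N)$ be the least angular distance between two points of $\omega_N$, and let $q(r)$ be the fraction of $S^d$ covered by a cap of angular radius $r$. Our main result (Theorem~\ref{main}) is that minimal $s$-energy configurations satisfy
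\begin{equation}\label{GV}
q\bigl(\delta(\omega_N)\bigr)\ge\frac1{N-1}
\end{equation}
for all $d\ge1$, all $N\ge2$, and all positive $s\ge d-2$. In particular, for $d\ge2$ the endpoint bound (\ref{kappa}) holds in this entire range. The Gilbert--Varshamov bound for spherical codes, due to Chabauty, Shannon, and Wyner \cite{wyner}, provides a code of angular separation $\delta$ with at least $1/q(\delta)$ points. By (\ref{GV}), every minimal energy configuration is such a code. Its angular separation therefore exceeds half of the largest possible one.

We derive (\ref{GV}) from a fact about $n$ arbitrary unit charges: their potential attains its minimum only outside the open caps of measure $1/n$ centered at the charges (Theorem~\ref{onepoint}). This is an analogue of M.~Riesz's lemma \cite{riesz} on the distance from the maximum of a trigonometric polynomial to its zeros. It is sharp in every dimension, and it fails for $0<s<d-2$ (Proposition~\ref{sharp}).

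By moving more than one point we go beyond (\ref{GV}). Theorem~\ref{twopoint} gives a stronger inequality for each $N\ge3$, which implies
\begin{equation}\label{liminf}
\liminf_{N\to\infty}N\,q\bigl(\delta(\omega_N)\bigr)\ge1+\frac d{3s-2d+6}.
\end{equation}
Theorem~\ref{large} shows that the separation is asymptotically optimal as $s/d\to\infty$, uniformly in $N$ and $d$. For fixed $N$ and $d$ such convergence is classical, and a version for the asymptotic energy constants is in \cite{bhs}.

Our starting point is an argument of Lieb for Coulomb systems, in which a point charge is compared with the same charge spread over a ball; see \cite{lewin}, and \cite{ps} for an extension to $d-2<s<d$. Criado del Rey \cite{criado} used a related argument to prove (\ref{GV}) for the Green energy of $S^d$. The exact form of these arguments depends on Newton's theorem, which fails for general Riesz kernels. We restore it as follows. For $s\ge d-2$ the Riesz kernel is a positive mixture of Green functions of the operators $\lambda-\Delta$. This is known in quantum field theory as a K\"all\'en--Lehmann representation; see \cite{hpv}. Each Green function obeys Newton's theorem up to a factor depending on $\lambda$. After dividing by these factors we obtain another positive mixture, for which a charged cap produces exactly the Riesz potential of its center outside the cap. Finally, every such mixture satisfies a maximum principle.

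Section 2 fixes the notation and collects the classical formulas that we need. Section 3 contains the proof of the main result, and Section 4 the two refinements.

\section{Notation and terminology.}

We write $\theta(x,y)\in[0,\pi]$ for the angular distance, $\mu$ for the normalized surface measure, and $\Delta\le0$ for the Laplace--Beltrami operator of $S^d$. Then
\[
q(r)=d\,\kappa_d^{-d}\int_0^r\sin^{d-1}t\,dt .
\]
Taking $2\sin(t/2)$ as the variable of integration shows that
\begin{equation}\label{capbound}
q(r)\le\bigl(2\sin(r/2)/\kappa_d\bigr)^d,\qquad d\ge2.
\end{equation}
A function $f$ on $[0,\pi]$ is identified with the zonal function $f(\theta(\cdot,y))$, where the pole $y$ is arbitrary. Its integral is $\int_0^\pi f\,dq$, and
\begin{equation}\label{lap}
\Delta f=\frac{(q'f')'}{q'}=f''+(d-1)\cot t\,f'.
\end{equation}
The Riesz kernel corresponds to $K(t):=(2\sin(t/2))^{-s}$. Its flux is
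\begin{equation}\label{flux}
\Phi(r):=-q'(r)K'(r)=\int_r^\pi\Delta K\,dq,\qquad0<r<\pi.
\end{equation}

Put $\rho:=(d-1)/2$, and write $\lambda>0$ as $\lambda=\rho^2+\tau^2$ with $\tau$ real or purely imaginary. The zonal solution of $\Delta\varphi=\lambda\varphi$ that is regular at the pole and equals $1$ there is
\begin{equation}\label{phi}
\varphi_\lambda(t):={}_2F_1\Bigl(\rho+i\tau,\rho-i\tau;\frac d2;\sin^2\frac t2\Bigr),\qquad0\le t<\pi.
\end{equation}
Here $(\rho+i\tau)_n(\rho-i\tau)_n=\prod_{j=0}^{n-1}(\lambda+j(j+d-1))\ge\lambda^n$. Hence $\varphi_\lambda(t)\ge1$ increases with $t$, and for fixed $t>0$ it grows faster than every power of $\lambda$.

The resolvent $R_\lambda:=(\lambda-\Delta)^{-1}$ has the kernel $G_\lambda(\theta(x,y))$ with respect to $\mu$, where
\begin{equation}\label{green}
G_\lambda(t)=\frac{\Gamma(\rho+i\tau)\Gamma(\rho-i\tau)}{\Gamma(d)}\,\varphi_\lambda(\pi-t).
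\end{equation}
Indeed, the kernel is regular at the antipode, and the constant follows from $\lambda R_\lambda1=1$ by termwise integration and Gauss's formula for ${}_2F_1(a,b;c;1)$. Thus $G_\lambda$ is positive and decreasing. The operator $\lambda R_\lambda$ averages against a probability density, preserves integrals, and takes bounded measurable functions to continuous ones. For bounded zonal $f$ we have Newton's formula
\begin{equation}\label{newton}
R_\lambda f(t)=\int_0^\pi\varphi_\lambda(\min\{t,t'\})\,G_\lambda(\max\{t,t'\})\,f(t')\,dq(t').
\end{equation}
To see this, average $G_\lambda(\theta(x,x'))$ over all $x$ and $x'$ at distances $t$ and $t'$ from the pole. The average is symmetric in $t$ and $t'$. As a function of $t'<t$ it is a regular zonal solution of $\Delta\varphi=\lambda\varphi$, so it equals $\varphi_\lambda(t')G_\lambda(t)$.

We quote two further results. The first is the total mass of the orthogonality measure of the continuous dual Hahn polynomials with parameters $a,\frac12,c$; see \cite[Section 9.3]{kls}. If $a\ge0$, $c>-\frac12$, and $a+c>0$, then
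\begin{multline}\label{hahn}
\frac2\pi\int_0^\infty|\Gamma(a+i\tau)\Gamma(c+i\tau)|^2\,\tau\sinh(\pi\tau)\,d\tau
+b_c\,\Gamma(a+c)\Gamma(a-c)\\
=\Gamma(a+\tfrac12)\Gamma(a+c)\Gamma(c+\tfrac12).
\end{multline}
The second term is present only for $c<0$, and then $b_c:=\Gamma(\frac12+c)\Gamma(\frac12-c)/\Gamma(-2c)>0$. The cases $a=0$ and $c=0$ follow from the others by dominated convergence.

The second is that the reciprocal of a Stieltjes function is a complete Bernstein function \cite[Theorems 6.2 and 7.3]{ssv}. If $M$ is a probability measure on $(0,\infty)$ and $S(\xi):=\int(\xi+\lambda)^{-1}dM(\lambda)$, then
\begin{equation}\label{cbf}
\frac1{S(\xi)}=b+a\xi+\int_{(0,\infty)}\frac\xi{\xi+\eta}\,d\sigma(\eta),\qquad\xi>0,
\end{equation}
where $a,b\ge0$ and $\sigma$ is a positive measure with $\int(1+\eta)^{-1}d\sigma(\eta)<\infty$.

\section{Main Result and Proofs.}

From now on $s>0$ and $s\ge d-2$, unless stated otherwise. We begin with the K\"all\'en--Lehmann representation, and include a proof in the form that we need.

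\begin{lemma}\label{KL}
There is a positive measure $m$ on $(0,\infty)$ such that
\begin{equation}\label{mix}
K(t)=\int G_\lambda(t)\,dm(\lambda),\qquad\Delta K(t)=\int\lambda G_\lambda(t)\,dm(\lambda),\qquad0<t\le\pi,
\end{equation}
and $\int\lambda^{-1}(1+\lambda)^{-n}dm(\lambda)<\infty$ for some $n$.
\end{lemma}

\begin{proof}
With $w:=\cos^2(t/2)$ we have
\[
K=2^{-s}\sum_{n\ge0}\frac{(s/2)_n}{n!}w^n,\qquad
G_\lambda=\sum_{n\ge0}\frac{\Gamma(\rho+n+i\tau)\Gamma(\rho+n-i\tau)}{\Gamma(d)\,(d/2)_n\,n!}w^n .
\]
If $s=d-2$, then $d\ge3$ and $K$ is a positive multiple of $G_\lambda$ for $\tau=i/2$, that is, for $\lambda=d(d-2)/4$. In this case $m$ is a point mass.

Let $s>d-2$, so that $c:=s/2-\rho>-\frac12$. Let $m_0$ be the image under $\tau\mapsto\rho^2+\tau^2$ of the measure
\[
\frac2\pi|\Gamma(c+i\tau)|^2\,\tau\sinh(\pi\tau)\,d\tau,\qquad\tau>0.
\]
If $c<0$, add to $m_0$ an atom of mass $b_c$ at $\lambda=\rho^2-c^2>0$. Formula (\ref{hahn}) with $a=\rho+n$ says that
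\[
\int\Gamma(\rho+n+i\tau)\Gamma(\rho+n-i\tau)\,dm_0
=\Gamma(\tfrac d2)\Gamma(\tfrac s2)\Gamma(c+\tfrac12)\,(d/2)_n\,(s/2)_n .
\]
So the first identity in (\ref{mix}) holds, coefficient by coefficient, for a positive multiple $m$ of $m_0$. All coefficients are positive, so derivatives with respect to $w$ may be taken under the integral sign. This gives the second identity.

By Stirling's formula the density above is $O(\tau^{2c})$ at infinity. If $d\ge2$, the support of $m$ stays away from $\lambda=0$. If $d=1$, then $c>0$, $\lambda=\tau^2$, and the density is $O(\tau^2)$ at $\tau=0$. This proves the last assertion.
\end{proof}

Next comes the maximum principle for mixtures of resolvents.

\begin{lemma}\label{maxp}
Let $M$ be a probability measure on $(0,\infty)$ with $\int(\lambda+\lambda^{-1})\,dM<\infty$. For a bounded measurable function $f$ on $S^d$, put
\[
Tf:=\int R_\lambda f\,dM(\lambda),\qquad Pf:=\int\lambda R_\lambda f\,dM(\lambda).
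\]
These functions are continuous, and $\Delta Tf=Pf-f$ in the sense of distributions. If $Tf$ attains its minimum over $S^d$ at $z$, then
\[
Pf(z)\le\int f\,d\mu .
\]
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. On the eigenspace of $-\Delta$ with eigenvalue $\xi$, the operators $T$ and $P$ multiply by $S(\xi)$ and $1-\xi S(\xi)$. Hence $\Delta Tf=Pf-f$.

In (\ref{cbf}) we have $b=1/S(0)>0$, and $a=1$ because $\xi S(\xi)\to1$ as $\xi\to\infty$. Thus
\begin{equation}\label{mult}
1-\xi S(\xi)=S(\xi)\left(b+\int\frac\xi{\xi+\eta}\,d\sigma(\eta)\right),\qquad\xi\ge0.
\end{equation}
As $\xi\to\infty$, the quotient $(1-\xi S(\xi))/S(\xi)$ tends to $\int\lambda\,dM$, so $\sigma$ is finite. Put $u:=Tf$. Then
\[
Pf=bu+\int(u-\eta R_\eta u)\,d\sigma(\eta),
\]
since both sides are continuous and, by (\ref{mult}), have the same expansion in spherical harmonics. At the minimum point $z$ we have $u(z)\le\eta R_\eta u(z)$ for every $\eta$. Therefore
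\[
Pf(z)\le bu(z)\le b\int u\,d\mu=\int f\,d\mu .\qedhere
\]
\end{proof}

We now spread out the charges. Fix $0<r<\pi$. By a \emph{profile} we mean a function $\beta$ that vanishes on $[r,\pi]$ and is continuous on $[0,r)$, with values in $[\frac12,1]$ there. For the main result only the indicator function $\chi_r$ of $[0,r)$ is needed. Define
\[
\bar\beta:=\int\beta\,dq,\quad J_\beta(\lambda):=\int\beta\varphi_\lambda\,dq,\quad
Z_\beta:=\int\frac{dm(\lambda)}{J_\beta(\lambda)},\quad
dM_\beta:=\frac{dm}{Z_\beta J_\beta}.
\]
Since $J_\beta(\lambda)\ge\frac12(q(r)-q(r/2))\varphi_\lambda(r/2)$, Lemma~\ref{KL} shows that $0<Z_\beta<\infty$ and that $M_\beta$ satisfies the hypothesis of Lemma~\ref{maxp}. With the operators $T$ and $P$ belonging to $M_\beta$, we define the continuous zonal functions
\[
k=k_\beta:=Z_\beta\,T\beta,\qquad p=p_\beta:=P\beta .
\]

\begin{lemma}\label{trunc}
We have $k\le K$ on $[0,\pi]$ and $k=K$ on $[r,\pi]$. The zonal function $k$ is of class $C^2$ in the open cap of radius $r$, and
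\begin{equation}\label{lapk}
\Delta k=Z_\beta(p-\beta)\ \text{ on }[0,r),\qquad\Delta K=Z_\beta\,p\ \text{ on }[r,\pi].
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi_\lambda$ increases and $G_\lambda$ decreases, (\ref{newton}) gives
\[
R_\lambda\beta(t)\le J_\beta(\lambda)G_\lambda(t),\qquad\text{with equality for }t\ge r.
\]
Integrating against $dm/J_\beta$ and against $\lambda\,dm/J_\beta$, and using (\ref{mix}), we obtain the first assertion and the second formula in (\ref{lapk}). The first formula holds in the sense of distributions by Lemma~\ref{maxp}. Its right side is continuous in the open cap. Integrating (\ref{lap}), we find
\begin{equation}\label{kprime}
q'(t)k'(t)=Z_\beta\int_0^t(p-\beta)\,dq,\qquad0<t<r.
\end{equation}
Hence $k\in C^2(0,r)$, and $k'(t)/t$ and $k''(t)$ have the same finite limit as $t\to0$. So the zonal function is $C^2$ at the pole as well.
\end{proof}

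\begin{lemma}\label{key}
Let $y_1,\dots,y_n\in S^d$, let $z$ minimize $u:=\sum_jk(\theta(\cdot,y_j))$ over $S^d$, and put $t_j:=\theta(z,y_j)$. Then the function
\[
v:=\sum_{j:\,t_j<r}k(\theta(\cdot,y_j))+\sum_{j:\,t_j\ge r}K(\theta(\cdot,y_j))
\]
is of class $C^2$ near $z$, and
\begin{equation}\label{keyineq}
0\le\frac{\Delta v(z)}{Z_\beta}\le n\bar\beta-\sum_{j=1}^n\beta(t_j).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{trunc}, $v$ is $C^2$ near $z$, $v\ge u$, and $v(z)=u(z)$. Thus $z$ minimizes $v$, and $\Delta v(z)\ge0$. By (\ref{lapk}),
\[
\Delta v(z)=Z_\beta\sum_j\bigl(p(t_j)-\beta(t_j)\bigr).
\]
Finally, $u=Z_\beta Tf$ with $f:=\sum_j\beta(\theta(\cdot,y_j))$, so Lemma~\ref{maxp} gives $\sum_jp(t_j)=Pf(z)\le n\bar\beta$.
\end{proof}

\begin{theorem}\label{onepoint}
Let $d\ge1$, $s>0$, and $s\ge d-2$. Let $y_1,\dots,y_n$ be points of $S^d$, not necessarily distinct. If $z$ minimizes $U(x):=\sum_j|x-y_j|^{-s}$ over $S^d$, then
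\begin{equation}\label{riesz}
q\bigl(\theta(z,y_j)\bigr)\ge\frac1n,\qquad j=1,\dots,n.
\end{equation}
\end{theorem}

\begin{proof}
Take any $r>0$ with $nq(r)<1$, and let $\beta=\chi_r$. Let $u$ be as in Lemma~\ref{key}. By (\ref{keyineq}), the number of charges at distance less than $r$ from a minimum point of $u$ is at most $nq(r)<1$. Thus every minimum point of $u$ has distance at least $r$ from all the $y_j$. If $z'$ is such a point, Lemma~\ref{trunc} gives
\[
u(z)\le U(z)\le U(z')=u(z').
\]
So $z$ also minimizes $u$, and $\theta(z,y_j)\ge r$ for all $j$. Now let $q(r)$ increase to $1/n$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge1$, $N\ge2$, $s>0$, and $s\ge d-2$. Every minimal $s$-energy configuration $\omega_N\subset S^d$ satisfies
\[
q\bigl(\delta(\omega_N)\bigr)\ge\frac1{N-1}.
\]
In particular, $\delta(\omega_N)>\frac12\delta(\eta_N)$ for every $N$-point set $\eta_N\subset S^d$, and for $d\ge2$,
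\[
\min_{i\ne j}|x_i-x_j|\ge\kappa_d(N-1)^{-1/d}.
\]
\end{theorem}

\begin{proof}
Each $x_i$ minimizes the potential of the other $N-1$ points, so Theorem~\ref{onepoint} applies. The open caps of radius $\delta(\eta_N)/2$ around the points of $\eta_N$ are disjoint, whence $q(\delta(\eta_N)/2)\le1/N<q(\delta(\omega_N))$. The last inequality follows from (\ref{capbound}).
\end{proof}

The same conclusions hold for any configuration whose energy cannot be lowered by relocating a single point. They also hold for the first $N$ terms of a greedy sequence, in which each point minimizes the potential of its predecessors. We now show that Theorem~\ref{onepoint} cannot be improved.

\begin{proposition}\label{sharp}
For no $d\ge1$ does Theorem~\ref{onepoint} hold with $1/n$ replaced by $C/n$, where $C>1$ depends only on $d$. If $0<s<d-2$, then {\rm(\ref{riesz})} fails for some configuration even with $1/n$ replaced by $C/n$, however small $C>0$ is.
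\end{proposition}

\begin{proof}
For $d=1$, equally spaced points give equality in (\ref{riesz}) for every $n$ and $s$.

Next let $s>0$ be arbitrary, and put one charge at $e\in S^d$ and $n-1\ge1$ charges at $-e$. With $w:=\sin^2(\theta(x,e)/2)$ we have $2^sU=w^{-s/2}+(n-1)(1-w)^{-s/2}$, which is least when
\[
\frac w{1-w}=(n-1)^{-2/(s+2)}.
\]
Hence $nq(\theta(z,e))$ has order $n^{1-d/(s+2)}$, and this tends to $0$ if $s<d-2$. If $d=2$, then $q(\theta(z,e))=w$, which tends to $1/n$ as $s\to0$.

It remains to consider $d\ge3$. Take $s=d-2$ and $\lambda=d(d-2)/4$, so that $K$ is a multiple of $G_\lambda$, and put $\gamma:=\int K\,dq$. Let $\nu$ be the normalized restriction of $\mu$ to the complement of the cap of radius $r$ around $e$, and let $V$ be its Riesz potential. By (\ref{newton}), $V=V(e)\varphi_\lambda$ inside the cap, and $V=(\gamma-J_{\chi_r}(\lambda)K)/(1-q(r))$ outside. So $e$ is the only minimum point of $V$, and the Hessian there is $\lambda V(e)/d$ times the identity.

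Choose $n-1$ points in the support of $\nu$ whose normalized counting measures tend weakly to $\nu$. The potentials $V_n$ of these measures tend to $V$ in $C^2$ near $e$, so $V_n$ has a critical point $e_n\to e$. Put the last charge at $e_n$, and let $z_n$ minimize the total potential. By lower semicontinuity, every limit point $z$ of $(z_n)$ satisfies $V(z)\le V(x)$ for all $x\ne e$ near $e$. Hence $z_n\to e$. With $t_n:=\theta(z_n,e_n)$, the vanishing of the gradient at $z_n$ gives
\[
-K'(t_n)\sim n\lambda V(e)\,t_n/d .
\]
Multiply by $q'(t_n)\sim d\,q(t_n)/t_n$, and note that $\Phi(t_n)\to\lambda\gamma$ by (\ref{flux}). It follows that $nq(t_n)\to\gamma/V(e)$, and this number tends to $1$ as $r\to0$.
\end{proof}

\section{Two Refinements.}

So far only one point has been moved at a time. We now move the two points of a close pair simultaneously. For $0<r<\pi$, define
\begin{equation}\label{eps}
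\eps(r):=\sup_{0<t\le r}\frac{q(t)\Delta K(t)}{\Phi(t)}
=\sup_{0<t\le r}\frac{q(t)}{2q'(t)}\Bigl((s-d+2)\cot\frac t2+d\tan\frac t2\Bigr).
\end{equation}
The second expression follows from $K'=-\frac s2\cot\frac t2\,K$ and $\Delta K=\frac s4\bigl((s-d+2)\cot^2\frac t2+d\bigr)K$. The function $\eps$ is positive and continuous, and $\eps(r)\to(s-d+2)/d$ as $r\to0$.

\begin{lemma}\label{Zbound}
For $0<r<\pi$ we have $q(r)Z_{\chi_r}\le(1+2\eps(r))\,\Phi(r)$.
\end{lemma}

\begin{proof}
Fix $\lambda$, and put $h(t):=\lambda J_{\chi_t}(\lambda)G_\lambda(t)=\lambda R_\lambda\chi_t(t)$. This is the integral of $\lambda G_\lambda(\theta(x,\cdot))$ over a cap of radius $t$ that has $x$ on its boundary. For fixed $x$ these caps can be chosen to increase with $t$, so $h$ is increasing. By (\ref{newton}) and the symmetry of its kernel,
\[
\int_0^r\lambda R_\lambda\chi_r\,dq=2\int_0^rh\,dq\le2q(r)h(r).
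\]
Therefore
\[
q(r)=\int_0^\pi\lambda R_\lambda\chi_r\,dq
\le J_{\chi_r}(\lambda)\left(2q(r)\lambda G_\lambda(r)+\int_r^\pi\lambda G_\lambda\,dq\right).
\]
Divide by $J_{\chi_r}(\lambda)$ and integrate against $m$. By (\ref{mix}) and (\ref{flux}), this gives $q(r)Z_{\chi_r}\le2q(r)\Delta K(r)+\Phi(r)$.
\end{proof}

\begin{lemma}\label{profile}
For $0<r<\pi$ there is a profile $\beta$ such that $p_\beta=2\beta-1$ on $[0,r)$ and
\[
\frac{q(r)}{\bar\beta}\ge1+\frac1{1+3\eps(r)}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C\subset C[0,r]$ be the closed convex set of functions with values in $[\frac12,1]$. Each of them determines a profile. Since $0\le p_\beta\le1$, the map $\beta\mapsto\frac12(1+p_\beta)|_{[0,r]}$ takes $\mathcal C$ into itself. From $\frac12J_{\chi_r}\le J_\beta\le J_{\chi_r}$ we get $M_\beta\le2M_{\chi_r}$, and the map is continuous by dominated convergence. The values of the zonal function $p_\beta$ at two points $x,x'$ differ by at most
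\[
2\int\bigl\|\lambda G_\lambda(\theta(x,\cdot))-\lambda G_\lambda(\theta(x',\cdot))\bigr\|_{L^1(\mu)}\,dM_{\chi_r}(\lambda).
\]
This bound is independent of $\beta$ and tends to $0$ with $\theta(x,x')$. So the image of $\mathcal C$ is equicontinuous, and Schauder's theorem provides a fixed point $\beta$. It satisfies $p=2\beta-1$ on $[0,r)$.

Since $p$ and $\beta$ have the same integral, (\ref{lapk}) and (\ref{flux}) give
\[
q(r)-\bar\beta=\int_0^r(\beta-p)\,dq=\int_r^\pi p\,dq=\frac{\Phi(r)}{Z_\beta}.
\]
Define $r_0\in(0,r)$ by $q(r_0)=\bar\beta$, and write $\eps=\eps(r)$ and $X=q(r)/q(r_0)$. As $0\le\beta\le1$ and $\varphi_\lambda$ is increasing, $J_\beta\ge J_{\chi_{r_0}}$. Lemma~\ref{Zbound} then yields $q(r_0)Z_\beta\le(1+2\eps)\Phi(r_0)$. Moreover $\Phi'=-q'\Delta K\ge-\eps\Phi q'/q$ on $(0,r]$, so $\Phi(r)\ge X^{-\eps}\Phi(r_0)$. Consequently
\[
X-1=\frac{\Phi(r)}{q(r_0)Z_\beta}\ge\frac{X^{-\eps}}{1+2\eps}\ge\frac{1-\eps(X-1)}{1+2\eps},
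\]
that is, $(1+3\eps)(X-1)\ge1$.
\end{proof}

\begin{theorem}\label{twopoint}
Let $d\ge1$, $N\ge3$, $s>0$, and $s\ge d-2$. If $\omega_N$ is a minimal $s$-energy configuration and $\delta=\delta(\omega_N)$, then
\begin{equation}\label{two}
(N-1)\,q(\delta)\ge1+\frac1{1+3\eps(\delta)}.
\end{equation}
In particular, {\rm(\ref{liminf})} holds. For $d=2$, $s\ge\frac12$, and all $N\ge2$,
\begin{equation}\label{S2}
\min_{i\ne j}|x_i-x_j|\ge2\sqrt{\frac{3s+4}{3s+2}}\;N^{-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that (\ref{two}) fails. By continuity it also fails with $\delta$ replaced by some $r\in(\delta,\pi)$. The profile $\beta$ of Lemma~\ref{profile} then satisfies $(N-1)\bar\beta<1$. By (\ref{lapk}) and (\ref{kprime}),
\begin{equation}\label{concave}
\Delta k=Z_\beta(\beta-1)\quad\text{and}\quad k'\le0\qquad\text{on }[0,r).
\end{equation}

Let $(z_1,\dots,z_N)$ minimize $\widetilde E:=\sum_{i\ne j}k(\theta(z_i,z_j))$ over $(S^d)^N$. We claim that all mutual distances of the $z_i$ are at least $r$. Assume that $t:=\theta(z_1,z_2)<r$. For $i=1,2$, Lemma~\ref{key} applies to $z_i$ and the other $N-1$ points. It gives functions $v_i$ with
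\begin{equation}\label{vi}
\Delta v_i(z_i)\le Z_\beta\bigl((N-1)\bar\beta-\beta(t)\bigr).
\end{equation}
The function
\[
H(x,y):=v_1(x)-k(\theta(x,z_2))+v_2(y)-k(\theta(y,z_1))+k(\theta(x,y))
\]
majorizes $k(\theta(x,y))+\sum_{j\ge3}\bigl(k(\theta(x,z_j))+k(\theta(y,z_j))\bigr)$, with equality at $(z_1,z_2)$. So $H$ has a minimum at $(z_1,z_2)$.

Choose an orthonormal tangent basis $e_1,\dots,e_d$ at $z_1$, with $e_1$ pointing to $z_2$ if $t>0$. Let $e_1',\dots,e_d'$ be its parallel translate to $z_2$. For each $l$, move $x$ and $y$ for time $h$ along the geodesics that start at $z_1$ and $z_2$ with velocities $e_l$ and $-e_l'$. If $t>0$, then for small $h$,
\[
\theta(x,y)=t-2h\quad(l=1),\qquad\cos\theta(x,y)=\cos t-(1+\cos t)\sin^2h\quad(l\ge2).
\]
The sum over $l$ of the second derivatives of $k(\theta(x,y))$ at $h=0$ is therefore
\[
4k''(t)+2(d-1)\cot\frac t2\,k'(t)\le4\Delta k(t),
\]
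because $\cot\frac t2\ge2\cot t$ and $k'\le0$. If $t=0$, then $\theta(x,y)=2|h|$ for every $l$, and the sum equals $4\Delta k(0)$. Adding the second derivatives of $H$ and using (\ref{concave}) and (\ref{vi}), we obtain
\[
0\le\Delta v_1(z_1)+\Delta v_2(z_2)-2\Delta k(t)+4\Delta k(t)\le2Z_\beta\bigl((N-1)\bar\beta-1\bigr)<0.
\]
This contradiction proves the claim.

By the claim and Lemma~\ref{trunc},
\[
\widetilde E(\omega_N)\le E_s(\omega_N)\le E_s(\{z_1,\dots,z_N\})=\widetilde E(z_1,\dots,z_N).
\]
Thus $\omega_N$ minimizes $\widetilde E$ too, and the claim gives $\delta\ge r$, contrary to the choice of $r$. This proves (\ref{two}). Since $\delta\to0$ as $N\to\infty$, (\ref{liminf}) follows.

For $d=2$, write $q=q(\delta)=\sin^2(\delta/2)$. Then (\ref{eps}) gives $\eps(\delta)=s/2+q/(1-q)$. If $s\ge\frac12$, then $A:=1+3s/2>\sqrt3$, and (\ref{two}) yields
\[
Nq\ge1+\frac1A+q-\frac{3q}{A\,(A(1-q)+3q)}\ge1+\frac1A .
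\]
This is (\ref{S2}) for $N\ge3$. For $N=2$ the points are antipodal, and (\ref{S2}) is clear.
\end{proof}

For large $s$ we can afford to rearrange all the points in a cap. Let $D_N$ be the best-packing distance, that is, the maximum of $\min_{i\ne j}|y_i-y_j|$ over all $N$-point subsets of $S^d$.

\begin{theorem}\label{large}
Let $d\ge2$, $N\ge2$, and $L:=s/d\ge2$. Every minimal $s$-energy configuration satisfies
\[
\Bigl(1-\frac1L\Bigr)(4L)^{-2/L}D_N\le\min_{i\ne j}|x_i-x_j|\le D_N.
\]
\end{theorem}

\begin{proof}
Only the first inequality needs proof. Let $\eta_N$ be a best packing, and put $\alpha:=\delta(\eta_N)$, $D:=D_N=2\sin(\alpha/2)$, and $c:=1-1/L$. Let $\ell=|x_1-x_2|$ be the least distance in $\omega_N$. We must show that
\begin{equation}\label{goal}
\ell^{-s}\le(4L)^{2d}(cD)^{-s}.
\end{equation}
By concavity of the sine, $q(at)\le a^dq(t)$ for $a\ge1$, where $q:=1$ beyond $\pi$. So a set with angular separation at least $b$ has at most $(2\pi/b)^d$ points in all, and at most $(1+2R/b)^d$ points in a closed cap of radius $R$.

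If $L\alpha>\pi/2$, then $N\le(4L)^d$, and (\ref{goal}) follows from $\ell^{-s}\le E_s(\eta_N)\le N^2D^{-s}$.

Now let $L\alpha\le\pi/2$, and put $\omega':=\omega_N\setminus\{x_1\}$. Averaging over all centers, we find a closed cap $B$ of radius $L\alpha$ that contains more points of $\eta_N$ than of $\omega'$. Select $n:=\#(\omega'\cap B)+1$ points of $\eta_N\cap B$. Then $n\le(1+2L)^d\le(5L/2)^d$. Move the selected points radially, multiplying their angular distances from the center of $B$ by $c$. The inverse of this map is $1/c$-Lipschitz on the convex cap of radius $cL\alpha=(L-1)\alpha$, because $\sin(t/c)\le c^{-1}\sin t$. So the new points have mutual angular distances at least $c\alpha$, and hence Euclidean distances at least $cD$. Their Euclidean distances from $\omega'\setminus B$ are at least $D$.

By Theorem~\ref{main}, $\delta(\omega_N)>\alpha/2$. For $w\ge1$, the points within Euclidean distance $wD$ of a new point $y$ lie in a cap of radius $\pi w\alpha/2$, so at most $(1+2\pi w)^d\le(8w)^d$ of them belong to $\omega_N$. Hence
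\[
\sum_{x\in\omega'\setminus B}|x-y|^{-s}\le D^{-s}\int_1^\infty sw^{-s-1}(8w)^d\,dw\le2\cdot8^dD^{-s}.
\]
The new points and $\omega'\setminus B$ together form an $N$-point set, whose energy is at least $E_s(\omega_N)$. Cancelling the interactions within $\omega'\setminus B$ and using $8\le4L$, we get
\[
\ell^{-s}\le\frac{n^2}2(cD)^{-s}+2n\,8^dD^{-s}
\le\left(\frac12\Bigl(\frac58\Bigr)^{2d}+2\Bigl(\frac58\Bigr)^d\right)(4L)^{2d}(cD)^{-s}.
\]
The first factor on the right is less than $1$ for $d\ge2$, and (\ref{goal}) follows.
\end{proof}

We close with the case $d=2$, $s=1$ of the Thomson problem. The constant in (\ref{sep}) is $0.8709$ in \cite{kss} and $\sqrt2$ in \cite{ds}. Theorem~\ref{main} raises it to $2$, and (\ref{S2}) to $\sqrt{28/5}>2.366$. At the critical exponent $s=2$, (\ref{S2}) gives $\sqrt5$. No admissible constant can exceed the best-packing value $(8\pi/\sqrt3)^{1/2}\approx3.809$.

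It is natural to ask whether minimal energy configurations always satisfy $q(\delta(\omega_N))\ge2/N$, which is an equality on the circle and for $N=2$. We have not proved this. Inequality (\ref{liminf}) reaches the constant $2$ asymptotically for $s=d-2$, and gives at least $2-6/(d+6)$ for $d-2\le s\le d$. Nor does our method decide whether minimal energy configurations satisfy (\ref{GV}) when $s<d-2$.

\end{document}
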